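# Minimum control cost of almost exact state transmission in finite temperature heat baths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum control cost of almost exact state transmission (AEST) through a spin chain driven by a leakage elimination operator. Each spin couples to its own Lorentz-Drude heat bath, and the dynamics is treated to all orders in the coupling. For any single-spin coupling other than pure dephasing, the least cost of reaching infidelity $\epsilon$ is $[1+o(1)]\ln^2(1/\epsilon)/4\pi$ as $\epsilon\to0$. The constant does not depend on the chain length or the bath parameters. The lower bound covers every pulse shape, and an explicit pulse attains it. For Hermitian couplings the law extends to temperatures $T$ that grow as $\epsilon\to0$, with the additional term $T\tau\ln(1/\epsilon)$, where $\tau$ is the transmission time. The usual zero-area pulses cost at least of order $1/[\epsilon\ln(1/\epsilon)]$. We also obtain a bath-independent upper limit on the quantum speed limit time (QSLT).

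## I. INTRODUCTION

Spin chains are natural wires for moving quantum states over short distances [1]. Engineered couplings give perfect state transfer (PST) [2]. A uniform chain can be forced along the same passage by a leakage elimination operator (LEO), which results in AEST [3].

Nie, Ren, He, Wu and Wang [4] asked what this control costs when each spin sees a non-Markovian heat bath. They solved a weak-coupling master equation numerically for rectangular and sinusoidal zero-area pulses. The cost was seen to rise with the fidelity, the temperature, the coupling strength and the bath bandwidth. Their minimum is taken over the intensity of a given pulse shape. The functional form of the trade-off and the best possible shape were left open.

Later studies optimized LEO pulses numerically [5–7]. Energy-constrained modulation has also been optimized at second order in the coupling [8]. Rigorous limits on pure-dephasing control are known for a minimum pulse spacing [9] and for soft spectral cutoffs [10]. Fidelity guarantees exist for perturbations of finite norm [11–13]. In particular, Refs. [12,13] bound the leakage probability by the inverse square of a constant protecting gap, which corresponds to a cost of order $\epsilon^{-1/2}$. To our knowledge, none of these works determines how the least cost grows as $\epsilon\to0$.

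In this paper we solve that problem for the Hamiltonian, control family and cost function of Ref. [4], without a master equation. Under the conditions of Theorem 2,
$$C_{\min}(\epsilon)=[1+o(1)]\left(\frac{\ell^2}{4\pi}+T\tau\ell\right),\qquad \ell=\ln\frac1\epsilon .\tag{1}$$
In a fixed bath, the best infidelity at cost $C$ is therefore $\exp\{-[1+o(1)]\sqrt{4\pi C}\}$. We also prove that the pulses of Ref. [4] give at best an inverse power of $C$.

Several tools are borrowed. Our pulse modifies the energy-scaled detector of Olson and Ralph [14] and Su and Ralph [15]. At first order, the latter responds at the diamond temperature of a finite time interval [16]. The time coordinate we use is the modular parameter of an interval in a thermal conformal field [17]. Complex time contours are standard in adiabatic theory [18]. The lower bound uses the pull-through formula of field theory [19], products of the kind Newman introduced in rational approximation [20], and the integral-geometric count of random zeros [21].

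## II. MODEL AND HAMILTONIAN

With $\hbar=k_B=1$ and $N\ge2$ spins, the Hamiltonian is
$$H=H_s+H_{LEO}(t)+\sum_{j}H_b^j+\sum_{j}\big(L_j^\dagger B_j+L_jB_j^\dagger\big).\tag{2}$$
Here $H_s=\sum_iJ_{i,i+1}(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y)$ with $J_{i,i+1}=-1$. The operator $L_j$ is a fixed $2\times2$ matrix $L$ acting on spin $j$, and $B_j=\sum_kg_k^{j*}b_k^j$. The bosonic baths are independent and start in equilibrium at temperature $T\ge0$. Their spectral density is
$$J(\omega)=\frac{\Gamma}{\pi}\,\frac{\omega}{1+\omega^2/\gamma^2}.\tag{3}$$

The chain starts in $|\psi_0\rangle=|10\cdots0\rangle$. Let $H_{PST}$ be the chain Hamiltonian with $J_{i,i+1}=-\sqrt{i(N-i)}$. The passage $|\psi_1(t)\rangle=e^{-iH_{PST}t}|\psi_0\rangle$ reaches $|0\cdots01\rangle$, up to a phase, at $\tau=\pi/4$ [2]. The control is
$$H_{LEO}(t)=c(t)\,|\psi_1(t)\rangle\langle\psi_1(t)|,\tag{4}$$
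where $c$ is any real integrable function. The Hilbert-Schmidt cost [4,22] and the infidelity are
$$C[c]=\int_0^\tau|c(t)|\,dt,\qquad \epsilon[c]=1-F^2=1-\langle\psi_1(\tau)|\rho_s(\tau)|\psi_1(\tau)\rangle .\tag{5}$$
We define $C_{\min}(\epsilon)=\inf\{C[c]:\epsilon[c]\le\epsilon\}$.

Throughout, $N$, $\gamma$ and $L$ are fixed, and
$$\Gamma(1+T)\le\Gamma_0\tag{6}$$
for an arbitrary constant $\Gamma_0$. Every fixed bath qualifies, however strongly coupled. The letter $K$ denotes constants that depend only on $N,\gamma,L,\Gamma_0$ and on the exponents $\eta,p$ introduced below. Formulas at $T=0$ are read as limits.

We represent each thermal bath by two fields in the vacuum [23]:
$$B_j(t)=A_{j+}(t)+A_{j-}^\dagger(t),\qquad A_{j\pm}(t)=\int_0^\infty\!\sqrt{S_\pm(\omega)}\,e^{\mp i\omega t}a_{j\pm}(\omega)\,d\omega,\tag{7}$$
where $S_-=J/(e^{\omega/T}-1)$ and $S_+=J+S_-$. Equation (6) gives
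$$0\le S_\pm(\omega)\le K/(1+\omega).\tag{8}$$

The correlation functions are $\alpha_\pm(t)=\int_0^\infty S_\pm e^{\mp i\omega t}d\omega$. They satisfy $\alpha_+(t)=\alpha_0(t)+\alpha_-(-t)$, where $\alpha_0$ is the zero-temperature part. For $\operatorname{Im}z<0$, partial fractions give
$$\begin{aligned}\alpha_0(z)&=\frac{\Gamma\gamma^2}{2\pi}\left[e^{\gamma z}E_1(\gamma z)+e^{-\gamma z}E_1(-\gamma z)\right]\\&=-\frac{\Gamma\gamma^2}{\pi}\cosh(\gamma z)\ln z+\Gamma\times(\text{entire function}),\end{aligned}$$
with $E_1$ the exponential integral. The function $\alpha_-$ is analytic for $|\operatorname{Im}z|<1/T$. If $|\operatorname{Im}z|\le\eta/T$ with $\eta<1$, then $|\alpha_-(z)|\le KT\int J(\omega)\,d\omega/\omega\le K$. Hence $\alpha_\pm$ continue analytically to the strip cut along $(-\infty,0]$, and
$$|\alpha_\pm(z)|\le K\big(1+\big|\ln|z|\big|\big)\quad\text{for }|\operatorname{Im}z|\le\eta/T\text{ and bounded }|z|.\tag{9}$$

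Let $P=|\psi_0\rangle\langle\psi_0|$ and $Q=1-P$. In the interaction picture of $H_{PST}+H_{LEO}$ and the baths, a system operator $X$ becomes
$$X^u(t)=PX(t)P+QX(t)Q+u(t)\,QX(t)P+\bar u(t)\,PX(t)Q,\tag{10}$$
where $X(t)=e^{iH_{PST}t}Xe^{-iH_{PST}t}$ and $u(t)=\exp(-i\int_0^tc)$. The Hamiltonian becomes
$$H_u(t)=(H_s-H_{PST})^u(t)+\sum_{j,\pm}\big[L_{j\pm}^u(t)A_{j\pm}^\dagger(t)+\text{h.c.}\big],\tag{11}$$
with $L_{j+}=L_j$ and $L_{j-}=L_j^\dagger$. Write $U_u$ for its propagator, $\Psi_0=|\psi_0\rangle\otimes|\mathrm{vac}\rangle$ and $\Psi(t)=U_u(t,0)\Psi_0$. Then $\epsilon[c]=\|Q\Psi(\tau)\|^2$.

We use Eqs. (10) and (11) for every measurable $u$ with $|u|\le1$. For $u=0$, the propagator $U_0$ commutes with $Q$. Because $\alpha_+(0)$ diverges, $U_u$ is defined by replacing $S_\pm$ with $e^{-\nu\omega}S_\pm$ and letting $\nu\downarrow0$. The proof of the next lemma shows that this limit exists.

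**Lemma 1.** Let $\Xi_u=U_u(t_2,t_1)XU_u(t_1,0)\Psi_0$, with $0\le t_1\le t_2\le\tau$ and $X$ a system operator of norm at most one. For any spectra obeying Eq. (8):

(a) The part of $\Xi_u$ with at least $n$ quanta has norm at most $Ke^{-n}$.

(b) $\|\Xi_u-\Xi_{u'}\|\le K\|u-u'\|_{L^p}$ for $p=2$. For the baths of Eq. (3), this holds for every $p>1$.

(c) If $u_k\to u$ weak-$*$ in $L^\infty$ and the spectra converge pointwise, then $\Xi_{u_k}\to\Xi_u$ in norm, uniformly in $t_1,t_2,X$. The limit is continuous in these variables.

*Proof.* Start with regularized spectra, and let $D_n$ be the term of $\Xi_u$ with $n$ Dyson vertices. Suppose that the system operators in a vertex at time $t$ have norm at most $m(t)$.

By Wick's theorem, $\|D_n\|^2$ is an integral over $n$ ordered ket times and $n$ ordered bra times, summed over partial pairings. An unpaired vertex contributes at most $m(t)$. A pair contributes at most $m(t)m(t')\alpha(t-t')$, where $\alpha=N(|\alpha_+|+|\alpha_-|)$. Put
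$$\mu_1=\int m\,dt,\qquad \mu_2^2=\iint m(t)m(t')\alpha(t-t')\,dt\,dt'.$$
The sum of these bounds is symmetric in all $2n$ times. With $Z$ a standard normal variable, it gives
$$\|D_n\|^2\le\frac{\mathbb E(\mu_1+\mu_2Z)^{2n}}{n!^2}\le\frac{(\mu_1+\mu_2\sqrt{2n})^{2n}}{n!^2}.$$
Hölder's inequality then yields
$$\|D_n\|\le\frac{(K\|m\|_{L^p}\sqrt n)^n}{n!}.\tag{12}$$
Equation (8) puts $\alpha$ in $L^2$ and so allows $p=2$. Equation (9) allows every $p>1$. Since $D_n$ contains at most $n$ quanta, (a) follows with $m$ constant.

For (b), unitarity lets us assume $0<\delta=\|u-u'\|_{L^p}\le1$. Replace $u$ by $u+w(u'-u)/\delta$ and $\bar u$ by $\bar u+w(\bar u'-\bar u)/\delta$. Equation (12) did not use Hermiticity, so the series is analytic and bounded by $K$ on $|w|\le1$. The Schwarz lemma at $w=\delta$ gives (b).

For (c), apply Wick's theorem to the scalar product of two terms $D_n$ with different controls and spectra. The contractions are Fourier transforms of $S_\pm$, $S'_\pm$ or $\sqrt{S_\pm S'_\pm}$, and they converge in $L^2$ by Eq. (8). Each time variable occurs in at most one contraction, so the kernels converge in $L^1$. This remains true if $t_1,t_2,X$ also converge.

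Each time variable carries at most one factor $u_k$ or $\bar u_k$, so the products of these factors converge weak-$*$. The scalar products therefore converge, and $D_n$ converges in norm. Equation (12) allows summation over $n$. Compactness of the range of $(t_1,t_2,X)$ gives uniformity.

The same argument shows that the vectors are Cauchy as $\nu\downarrow0$, and that the Wick formula and its bounds hold in the limit. It also applies to the adjoint propagator and to any system state times a coherent state, since a displacement only adds a field-free $L^2$ term to $H_u$. Such states span a dense set. The limit is therefore a unitary propagator. ∎

## III. AEST IN FINITE TEMPERATURE HEAT BATHS UNDER AN EXPLICIT PULSE

A zero-area pulse makes the passage the highest level half of the time, so the chain can leave it by spontaneous emission. We keep $c\le0$ and increase $|c|$ near the two ends of the time interval. Define $\kappa=\pi T\tau$, $s_0=2\kappa\coth\kappa/\tau$, and
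$$\zeta(t)=\ln\frac{\sinh\pi Tt}{\sinh\pi T(\tau-t)},\qquad s(t)=\zeta'(t)=\pi T\left[\coth\pi Tt+\coth\pi T(\tau-t)\right].\tag{13}$$
At $T=0$ these reduce to $s(t)=\tau/[t(\tau-t)]$ and $s_0=2/\tau$. For $\lambda\ge1$, the pulse is
$$c_\lambda(t)=-\frac{s(t)}{\pi}\left[\lambda-\ln\frac{s(t)}{s_0}\right]_+,\tag{14}$$
where $[x]_+=\max(x,0)$. It is continuous, satisfies $|c_\lambda|\le s_0e^{\lambda-1}/\pi$, and does not depend on $\Gamma$, $\gamma$, $N$ or $L$.

**Theorem 1.** For every $L$ and every $0<\eta<1$,
$$\epsilon[c_\lambda]\le Ke^{-2\eta\lambda},\qquad C[c_\lambda]\le\frac{(\lambda+\ln2)^2}{\pi}+2T\tau(\lambda+\ln2).\tag{15}$$

We first collect the properties of $\zeta$. Since $e^{\zeta(z)}$ is a real Möbius function of $e^{2\pi Tz}$, the function $\zeta$ maps
$$\Sigma_T=\{0<\operatorname{Im}z<1/(2T)\}$$
conformally onto $\{0<\operatorname{Im}\zeta<\pi\}$. It maps $(0,\tau)$ onto $\mathbb R$. Its inverse is analytic for $|\operatorname{Im}\zeta|<\pi$, with
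$$t(\zeta)=\frac1{2\pi T}\ln\frac{1+e^{\zeta+\kappa}}{1+e^{\zeta-\kappa}},\qquad t'(\zeta)=\frac{r(\zeta)}{s_0},\qquad r(\zeta)=\frac{\cosh\kappa}{\cosh\kappa+\cosh\zeta}.\tag{16}$$

For real $x$, put $d(x)=[|x|-\kappa]_+$. Then $r(x)\le1$ and
$$\tfrac13e^{-d(x)}\le r(x)\le2e^{-d(x)},\qquad 1+\kappa\le\tau s_0\le2(1+\kappa).\tag{17}$$
Fix $p\in(1,1/\eta)$. It follows that, uniformly in $T$,
$$\int_0^\tau r^{-p\eta}\,dt=\frac1{s_0}\int_{\mathbb R}r^{1-p\eta}\,dx\le K.\tag{18}$$

Now let $0\le y\le\pi\eta$. The denominator of $r$ equals $2\cosh\frac{\zeta+\kappa}2\cosh\frac{\zeta-\kappa}2$. At $\zeta=x+iy$, each hyperbolic cosine has argument in $[-y/2,y/2]$. Its modulus lies between $\cos(y/2)$ and $1$ times its value at $y=0$. Together with Eq. (16), this gives
$$r(x)\le|r(x+iy)|\le Kr(x),\qquad|\arg r(x+iy)|\le y,\qquad0\le\operatorname{Im}t(x+iy)\le\frac{y}{2\pi T}.\tag{19}$$
Integrating $t'$ from $x=-\infty$ also gives $|t(x+iy)|\le K$.

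For $z_a=t(x_a+iy)$ with $x_1>x_2$, direct substitution yields
$$\frac{\sinh\pi T(z_1-z_2)}{\pi T}=2\sqrt{t'(x_1+iy)}\sqrt{t'(x_2+iy)}\,\sinh\frac{x_1-x_2}2 .$$
The right side has argument in $[-y,y]$, and its modulus is at least its value at $y=0$. Using $|\sinh z|\le\sinh|z|$, we obtain
$$z_1-z_2\notin(-\infty,0],\qquad|\bar z_1-z_2|\ge|z_1-z_2|\ge t(x_1)-t(x_2).\tag{20}$$

*Proof of Theorem 1.* In the variable $x=\zeta(t)$, the cost is $\pi^{-1}\int[\lambda+\ln r(x)]_+dx$. Equation (17) gives the stated bound on it.

For the infidelity, define
$$\Theta(\zeta)=\Theta_0+\frac1\pi\int_0^\zeta[\lambda+\ln r(\zeta')]\,d\zeta',\qquad u(t)=e^{i\Theta(\zeta(t))}.$$
Choose the real constant $\Theta_0$ so that $u$ equals the phase factor $u_\lambda$ of $c_\lambda$ on the interval where $r\ge e^{-\lambda}$. Then $|u-u_\lambda|\le2e^{-\eta\lambda}r^{-\eta}$ everywhere. By Eq. (18) and Lemma 1(b), the two final states differ by at most $Ke^{-\eta\lambda}$. It thus suffices to treat $u$. Integrating $\Theta'$ in the imaginary direction and using Eq. (19) gives
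$$\big|e^{\pm i\Theta(x+iy)}\big|\le K\big[e^\lambda r(x)\big]^{\mp y/\pi}.\tag{21}$$

Let $D_n$ be the $n$th Dyson term of $\Psi(\tau)$. Write $\|QD_n\|^2$ as a Wick integral over ordered ket variables $x_1<\dots<x_n$ and ordered bra variables $x'_1<\dots<x'_n$, all ranging over $\mathbb R$. In the integrand, including the Jacobians, replace every $x_a$ by $x_a+w$ and every $x'_a$ by $x'_a-w$. Continue each factor analytically from the real axis, so that $\bar u$ becomes $e^{-i\Theta}$. Call the resulting integral $G(w)$.

The integrand is analytic for $0<y=\operatorname{Im}w<\pi$. Indeed, the matrices $X(t)$ are entire in $t$. A contraction within the ket has a time difference that avoids the cut, by Eq. (20), and a contraction within the bra is its mirror image. A contraction between bra and ket has a time difference in the lower half plane. All these differences have imaginary part at most $y/(\pi T)$ in modulus.

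At $w=iy$ with $y\le\pi\eta$, Eqs. (9) and (20) bound every contraction by $K(1+|\ln|t-t'||)$, where $t,t'$ are the original real times. Every nonzero term of $QD_n$ starts in $P$ and ends in $Q$. It therefore contains exactly one more factor $e^{i\Theta}$ than $e^{-i\Theta}$. By Eq. (21), the ket and the bra each supply a net factor $e^{-\lambda y/\pi}$. What remains of each vertex is bounded by $m=Kr^{-\eta}$ relative to the real measure $dt$. The estimate leading to Eq. (12), together with Eq. (18), now gives
$$|G(iy)|\le e^{-2\lambda y/\pi}\left[\frac{(K\sqrt n)^n}{n!}\right]^2.\tag{22}$$

The real part of $w$ can be removed by translating the two sets of integration variables, which preserves their ordering. Since $\eta<1$ is arbitrary, the $L^1$ norm of the integrand is locally bounded in the strip, and $G$ is analytic there. An analytic function independent of $\operatorname{Re}w$ is constant. By dominated convergence as $y\downarrow0$, this constant is $\|QD_n\|^2$.

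Taking $y=\pi\eta$ in Eq. (22) and summing the square roots over $n$ gives $\|Q\Psi(\tau)\|\le Ke^{-\eta\lambda}$. ∎

## IV. OPTIMAL TRADE-OFF BETWEEN CONTROL COST AND TRANSMISSION FIDELITY

From now on $L$ is not diagonal in the $\sigma^z$ basis. This includes $\sigma^x$, the main example in the cost analysis of Ref. [4], and $\sigma^-$.

**Theorem 2.** Let $\epsilon\to0$ and $\ell=\ln(1/\epsilon)$. The parameters $\Gamma$ and $T$ may depend on $\epsilon$, subject to Eq. (6) and $\ln(\Gamma_0/\Gamma)=o(\ell)$. If $L$ is Hermitian, or if $T=o(\ell)$, then
$$C_{\min}(\epsilon)=[1+o(1)]\left(\frac{\ell^2}{4\pi}+T\tau\ell\right).$$
In particular, $C_{\min}(\epsilon)/\ell^2\to1/(4\pi)$ for all fixed $\Gamma,\gamma>0$ and $T\ge0$.

The proof rests on the exact leakage amplitude, a vector with components
$$f_j(t)=Q\,U_u(\tau,t)\,L_j^u(t)\,\Psi(t),\qquad j=1,\dots,N.\tag{23}$$
We show that high fidelity makes its Fourier transform small, that the cost limits how far it can turn, and that these two properties compete.

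Define $v(t)^2=\sum_j\|QL_j(t)|\psi_0\rangle\|^2$. The parts of $L_j|\psi_1(t)\rangle$ with zero or two excitations are orthogonal to $|\psi_1(t)\rangle$. Therefore
$$v(t)^2\ge|\langle0|L|1\rangle|^2+(N-1)|\langle1|L|0\rangle|^2>0.\tag{24}$$

### A. Spectrum and speed of the leakage amplitude

Commuting an annihilation operator through the Dyson series gives the pull-through formula
$$a_{j\pm}(\omega)\Psi(t)=-i\sqrt{S_\pm(\omega)}\int_0^te^{\pm i\omega t'}U_u(t,t')L_{j\pm}^u(t')\Psi(t')\,dt'.\tag{25}$$
It survives $\nu\downarrow0$ because smeared annihilation operators are closed.

Put $\hat f(\omega)=\int_0^\tau e^{i\omega t}f(t)\,dt$, extend $J$ as an odd function, and define
$$\mathcal E_T[f]=\frac1\Gamma\int_{\mathbb R}\frac{J(\omega)}{1-e^{-\omega/T}}\,\|\hat f(\omega)\|^2d\omega .\tag{26}$$
For $\mathcal E_0$, the weight is $J$ on $\omega>0$ and zero elsewhere.

Let $\mathcal N$ count the quanta of all the fields. By Eq. (25), $\|\mathcal N^{1/2}Q\Psi(\tau)\|^2$ equals $\Gamma\mathcal E_T[f]$ for Hermitian $L$. For any $L$ it is at least $\Gamma\mathcal E_0[f]$.

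Suppose $\epsilon[c]\le\epsilon\le1/e$. The sectors with at most $\ell$ quanta contribute at most $\ell\epsilon$ to this squared norm. By Lemma 1(a), the others contribute at most $K\sum_{n>\ell}ne^{-2n}\le K\epsilon$. Thus
$$\mathcal E_0[f]\le K\epsilon\ell/\Gamma\quad\text{for all }L,\qquad \mathcal E_T[f]\le K\epsilon\ell/\Gamma\quad\text{for Hermitian }L.\tag{27}$$

Next differentiate Eq. (23) at $\nu>0$. Operators on different spins commute, so
$$f_j'=iQU_u(\tau,t)\left\{c\,[P,L_j^u]+[H_s,L_j]^u+[L_j^\dagger,L_j]^uB_j(t)\right\}\Psi(t).$$
Equation (25) gives $\|A_{j+}(t)\Psi(t)\|\le K\int_0^\tau|\alpha_+|\,dt\le K$. Lemma 1(a) and $\alpha_-(0)\le K$ give $\|A_{j-}^\dagger(t)\Psi(t)\|\le K$. Both bounds are uniform in $\nu$. Since $[P,L_j^u]=\bar uPL_j(t)Q-uQL_j(t)P$, we get
$$\|f'(t)\|\le|c(t)|\big(v(t)+K\|Q\Psi(t)\|\big)+K.\tag{28}$$
The integrated inequality passes to the limit $\nu\downarrow0$. Hence $f$ is absolutely continuous and obeys Eq. (28) almost everywhere.

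### B. High fidelity forces the chain to follow the passage

A pulse might let the chain leak and then rely on the baths to bring it back. The following lemma excludes this at high fidelity.

**Lemma 2.** Consider a sequence of pulses and baths with $\epsilon[c]\le\epsilon\to0$ and $\epsilon\ell/\Gamma\to0$. Then $u\to0$ weak-$*$, and uniformly in $t$,
$$\|Q\Psi(t)\|\to0,\qquad\|f(t)\|\to v(t).\tag{29}$$

*Proof.* Every subsequence has a further subsequence along which $u_k\to u$ weak-$*$ and $\Gamma$, $\Gamma T$ and $T\in[0,\infty]$ converge. The spectra then converge pointwise, and Lemma 1(c) applies.

Let $\Psi$ and $f$ refer to the limiting dynamics. Then $Q\Psi(\tau)=0$. Moreover, $\hat f_k(\omega)\to\hat f(\omega)$ for each $\omega$. This holds because $f_k$ is a combination of $1$, $u_k$ and $\bar u_k$ whose vector coefficients converge uniformly to continuous functions. Equation (27) and Fatou's lemma give $\hat f=0$ on $\omega>0$. Since $\hat f$ is entire, $f=0$ almost everywhere.

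Put $Y(t)=\int_t^\tau|u|^2$. Apply Lemma 1(b) to $u$ and to $u$ set to zero after time $t$. This gives
$$\|QU_u(\tau,t)X\Psi(t)-U_0(\tau,t)QX\Psi(t)\|\le K\|X\|\sqrt{Y(t)}.$$
The first vector vanishes for $X=1$ and, for almost every $t$, for $X=L_j^u(t)$. Hence $\|Q\Psi\|$ and $\|QL_j^u\Psi\|$ are at most $K\sqrt Y$.

By Eq. (10), this implies $|u|\,v\,\|P\Psi\|\le K\sqrt Y$. Using Eq. (24) and $\|P\Psi\|\ge1-\|Q\Psi\|$, we find $-Y'=|u|^2\le KY$. Since $Y(\tau)=0$, Gronwall's inequality gives $u=0$.

Lemma 1(c) now gives $\|Q\Psi_k(t)\|\to0$ and
$$\sup_t\|f_k(t)-u_k(t)g(t)\|\to0,\qquad g_j(t)=U_0(\tau,t)QL_j(t)U_0(t,0)\Psi_0.\tag{30}$$
Here $|u_k|=1$ and $\|g\|=v$. The first subsequence was arbitrary, so Eq. (29) holds along the whole sequence. ∎

Combining Eqs. (28) and (29) bounds the total turning of $f$ by the cost:
$$\Lambda:=\int_0^\tau\frac{\|f'\|}{\|f\|}\,dt\le[1+o(1)]\,C[c]+K.\tag{31}$$

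### C. Small spectral weight requires many turns

Let $h$ be analytic in $\Sigma_T$, continuous on its closure, and $O(|z+i|^{-2})$. By the Paley-Wiener theorem, $h(z)=\int\tilde h(\omega)e^{i\omega z}d\omega$, where only $\omega\ge0$ occurs at $T=0$. Plancherel's theorem on horizontal lines gives
$$\|h\|_T^2:=\iint_{\Sigma_T}\left(|h|^2+\frac{|h'|^2}{\gamma^2}\right)d^2z=\Gamma\int|\tilde h(\omega)|^2\,\frac{1-e^{-\omega/T}}{J(\omega)}\,d\omega .$$
Since $\int_0^\tau hf\,dt=\int\tilde h\hat f\,d\omega$, the Cauchy-Schwarz inequality yields
$$\Big\|\int_0^\tau hf\,dt\Big\|^2\le\|h\|_T^2\,\mathcal E_T[f].\tag{32}$$

**Lemma 3.** Let $f$ be any absolutely continuous function from $[0,\tau]$ to a Hilbert space, with $\|f\|\ge1/K$. Define $\Lambda$ as in Eq. (31). Then for every $M\ge\kappa+1$,
$$\pi(\Lambda+2\tau)\ge M\left[\ln\frac1{\mathcal E_T[f]}-\ln(1+\Lambda)-2\ln(1+\kappa)-K\right]-(M-\kappa)^2.\tag{33}$$

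*Proof.* Let $\phi$ be a piecewise linear interpolation of $f(t)/(t+i)^2$ on a fine mesh. Then $\|\phi\|\ge1/K$, and the real Euclidean angles between consecutive vertices add up to at most $\Lambda+2\tau$. Put $\tilde f=(t+i)^2\phi$. The weight in Eq. (26) is bounded, so $\mathcal E_T[\tilde f]\to\mathcal E_T[f]$ as the mesh is refined.

In the finite-dimensional complex span of the vertices, choose a random vector $\xi$ whose coordinates have independent standard normal real and imaginary parts. The function $\chi(t)=\operatorname{Re}\langle\xi|\phi(t)\rangle$ is Gaussian with variance $\|\phi(t)\|^2$. On each segment it changes sign with probability equal to the angle of that segment divided by $\pi$. If $n$ is its number of sign changes, then
$$\mathbb En\le\frac{\Lambda+2\tau}{\pi},\qquad\mathbb E\ln|\chi(t)|\ge-K,\qquad\mathbb E\,\mathcal E_T[\langle\xi|\tilde f\rangle]=2\mathcal E_T[\tilde f].\tag{34}$$

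Let $x_1,\dots,x_n$ be the values of $\zeta$ at the sign changes, and set
$$R(z)=\prod_{a=1}^n\tanh\frac{\zeta(z)-x_a}{4},\qquad h(z)=\frac{R(z)}{(z+i)^2}.$$
Each factor of $R$ maps the strip $|\operatorname{Im}\zeta|<\pi$ conformally onto the unit disk. Thus $R$ is a Blaschke product of degree $n$ on that strip, and it covers the disk $n$ times. Conformal invariance of the Dirichlet integral gives $\iint_{\Sigma_T}|R'|^2\le\pi n$. Together with $|R|\le1$, this shows $\|h\|_T^2\le K(1+n)$.

The product $\chi R$ has a single sign on $[0,\tau]$. Equation (32) therefore gives
$$\int_0^\tau|\chi R|\,dt=\Big|\operatorname{Re}\int_0^\tau h\,\langle\xi|\tilde f\rangle\,dt\Big|\le\Big(K(1+n)\,\mathcal E_T[\langle\xi|\tilde f\rangle]\Big)^{1/2}.$$
Change variables to $x=\zeta(t)$, keep only $|x|\le M$, and apply Jensen's inequality. Since $2M\ge1$,
$$\int_{-M}^M\big[\ln|\chi|+\ln|R|+\ln t'(x)\big]dx\le M\ln\Big(K(1+n)\,\mathcal E_T[\langle\xi|\tilde f\rangle]\Big).\tag{35}$$

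The series $-\ln\tanh y=2\sum_{k\text{ odd}}e^{-2ky}/k$ gives $\int_{\mathbb R}\ln|\tanh(x/4)|\,dx=-\pi^2$. With Eq. (17), we have
$$\int_{-M}^M\ln|R|\,dx\ge-\pi^2n,\qquad\int_{-M}^M\ln t'\,dx\ge-(M-\kappa)^2-2M[\ln(1+\kappa)+K].$$
Insert these bounds in Eq. (35) and take expectations, using Eq. (34) and concavity of the logarithm. Refining the mesh gives Eq. (33). ∎

### D. The minimum cost

*Proof of Theorem 2.* Choose $\lambda=(\ell+\ln K)/(2\eta)$ in Theorem 1. The ratio of $C_{\min}$ to $\ell^2/4\pi+T\tau\ell$ then has limit superior at most $\eta^{-2}$. Letting $\eta\uparrow1$ proves the upper bound.

For the lower bound, take pulses with $\epsilon[c]\le\epsilon$ and $C[c]\le C_{\min}+1$. The hypotheses give $\epsilon\ell/\Gamma\to0$, so Lemma 2 and Eq. (31) apply. Equation (6) gives $\ln(1+T)=o(\ell)$. By the upper bound just proved, $\ln(1+\Lambda)=o(\ell)$ as well.

Let $L$ be Hermitian. Equation (27) gives $\ln(1/\mathcal E_T[f])\ge\ell-o(\ell)$. Lemma 3 with $M=\kappa+\ell/2$ then yields
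$$\pi(\Lambda+2\tau)\ge\Big(\kappa+\frac\ell2\Big)[\ell-o(\ell)]-\frac{\ell^2}4=[1-o(1)]\Big(\frac{\ell^2}4+\pi T\tau\ell\Big).$$
Equation (31) converts this into the claimed bound on the cost.

For general $L$, apply Lemma 3 to $\mathcal E_0$, with $\kappa=0$. This gives $C_{\min}\ge[1-o(1)]\ell^2/4\pi$, which matches the upper bound when $T=o(\ell)$. ∎

The dependence on $\Gamma$ and $\gamma$ observed at moderate fidelity in Ref. [4] is thus absent from the leading term. Temperature enters that term once $T\tau$ is comparable to $\ell$.

### E. Comparison with zero-area pulses

The pulses of Ref. [4] have intensity $I$ and half-period $\tau_p$, with $I\tau_p$ fixed. The control condition is $I\tau_p=2\pi m$ for rectangular pulses and $J_0(I\tau_p/\pi)=0$ for sinusoidal ones, where $m$ is a positive integer and $J_0$ is the Bessel function.

**Proposition 3.** Fix the baths, and let $K$ also depend on them and on $I\tau_p$.

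(a) For either zero-area family, $\epsilon=\epsilon[c]\to0$ as $I\to\infty$, but eventually $C[c]\ge1/(K\epsilon\ell)$.

(b) For small $\epsilon$, every pulse with $\epsilon[c]\le\epsilon$ satisfies $\sup_t|c(t)|\ge1/(K\sqrt{\epsilon\ell})$.

*Proof.* (a) Put $\Omega=\pi/\tau_p$. Then $u(t)=q(\Omega t)$, where $q$ is a fixed even $2\pi$-periodic function of modulus one. The control condition says that $q$ has mean zero. Hence $u\to0$ weak-$*$, and Lemma 1(c) gives both $\epsilon\to0$ and Eq. (30).

Since $q$ is even and nonconstant, it has a Fourier coefficient $q_{-k}\ne0$ with $k\ge1$. Equation (30) gives $\hat f(k\Omega+\omega)\to q_{-k}\hat g(\omega)$, where $\hat g$ is entire and not identically zero. On $|\omega|\le1$ we have $J(k\Omega+\omega)\ge1/(K\Omega)$. Fatou's lemma therefore gives $\mathcal E_0[f]\ge1/(K\Omega)$ for large $\Omega$. Equation (27) and $C[c]\ge\Omega/K$ prove (a).

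(b) Let $I_*=1+\sup|c|$ and extend $f$ by zero for $t>\tau$. Equation (28) and the boundedness of $f$ give $\|f(t)-f(0)\|\le K\sqrt{I_*t}$ for all $t\ge0$. Take $h(z)=a/(z+ia)^2$ with $0<a\le1$. Then $\int_0^\infty h\,dt=-i$ and $\|h\|_0^2\le K/a^2$. Moreover,
$$\Big\|\int_0^\tau hf\,dt\Big\|\ge\|f(0)\|-K\sqrt{I_*a}.$$
By Lemma 2, the right side exceeds $v(0)/2$ when $a$ is a small fixed multiple of $1/I_*$ and $\epsilon$ is small. Equations (27) and (32) then give $1\le KI_*^2\epsilon\ell$. ∎

The pulse (14) has peak intensity $\epsilon^{-1/2-o(1)}$ when $\eta\uparrow1$ slowly. It therefore attains the optimal leading cost and the optimal exponent of the peak intensity together. The zero-area pulses need at least $\epsilon^{-1+o(1)}$ for both.

## V. QSLT IN CONTROLLED AEST

Reference [4] uses the Deffner-Lutz time [24]
$$\tau_{QSL}=\frac{\tau\,[1-\langle\psi_0|\rho_s(\tau)|\psi_0\rangle]}{\int_0^\tau\|\dot\rho_s\|_{HS}\,dt},\tag{36}$$
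whose denominator is the Hilbert-Schmidt length of the path $\rho_s$.

Consider any sequence of pulses satisfying the hypotheses of Lemma 2. Equation (29) shows that $\rho_s(t)$ converges uniformly to $|\psi_1(t)\rangle\langle\psi_1(t)|$. The energy spread of $H_{PST}$ in $|\psi_0\rangle$ is $2\sqrt{N-1}$, so the limiting path has constant speed $\sqrt{8(N-1)}$. Length is lower semicontinuous under uniform convergence. Hence
$$\limsup_{\epsilon\to0}\tau_{QSL}\le\frac1{\sqrt{8(N-1)}}.\tag{37}$$
This upper limit depends on neither the pulse shape nor the bath parameters. We have not shown that it is attained.

## VI. CONCLUSIONS

We have found the high-fidelity trade-off for LEO-controlled transmission in Lorentz-Drude baths, including its leading constant. The least cost grows as $\ln^2(1/\epsilon)/4\pi$ at any fixed coupling strength and temperature. For Hermitian couplings, high temperature adds $T\tau\ln(1/\epsilon)$. The pulse (14) attains these values, while the zero-area pulses need a cost almost linear in $1/\epsilon$ or larger.

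The results are asymptotic. The constants $K$ have not been optimized, and we make no claim about which pulse is cheaper at a fidelity such as $0.999$. As in Ref. [4], the task is the transmission of one known excitation with controls of the form (4). For pure dephasing, Theorem 1 still gives the upper bound, but $v(t)$ vanishes at the endpoints and the minimum cost remains open. A matching thermal lower bound for non-Hermitian couplings also remains open.
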